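\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{bis}{Theorem \ref{plane} bis}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\A{{\mathbb A}}
\newcommand\Pp{{\mathbb P}}
\newcommand\F{{\mathbb F}}

\title{Rational homology cells, surfaces of non-positive curvature\\ and integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the non-positively curved surfaces, projective or affine, which are dominated by a smooth variety (of any dimension) with the rational homology of a point: they are those with the Betti numbers of the projective or of the affine plane. In particular, a projective surface with nef cotangent bundle is so dominated if and only if it is a fake projective plane. The affine case occurs too: we exhibit a rational homology plane which is Kobayashi hyperbolic and has only finitely many integral points over every ring of $S$-integers.
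\end{abstract}

\section{Introduction}

This paper is concerned with the varieties onto which a {\it rational homology cell} can be mapped. By this term we mean a smooth irreducible complex algebraic variety $X$ with $H_i(X,\Q)=0$ for all $i>0$.
\smallskip

For one-dimensional targets the answer is classical. A dominant morphism of smooth varieties is surjective on first rational homology, so {\it the only smooth curves dominated by a rational homology cell are $\A^1$ and $\Pp_1$}. In particular, no curve of non-positive curvature occurs.

For surfaces the problem is tied to a question of van de Ven, who asked whether two-dimensional homology cells are rational. They are, by the work of Gurjar and Shastri \cite{gs} and, for rational coefficients, of Gurjar, Pradeep and Shastri \cite{gps}. The corresponding question for contractible varieties of higher dimension is recorded in \cite[Question 8]{ao}; see also \cite{lr} for threefolds. It leads one to ask which irrational surfaces can be dominated by a cell of {\it arbitrary} dimension. Such a surface carries no holomorphic forms of positive degree, since these would pull back to non-zero cohomology classes. Algebraic classes, on the other hand, may well die on an open variety, so this remark says nothing about surfaces with $p_g=q=0$.

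We shall solve this problem for surfaces of non-positive curvature. Unlike what happens for curves, some of them do occur. The others are excluded by an obstruction which cannot be read off from their cohomology.
\medskip

Our main tool is the positivity of the characteristic cycle of a perverse sheaf. It was used to control the sign of Euler characteristics by Franecki and Kapranov \cite{fk} on semi-abelian varieties, and by Liu, Maxim and Wang \cite{lmw} on varieties with nef cotangent bundle. Here we combine it with the shortness of the perverse Leray spectral sequence over a surface, and obtain bounds for individual Betti numbers. In the opposite direction, we kill homology by imposing a divisibility condition.
\medskip

We come to the precise statements. Varieties are complex and quasi-projective, and (co)homology has rational coefficients. We write $b_i$ for the Betti numbers, $b=\sum b_i$ for their sum and $e$ for the Euler characteristic.

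Let $Y$ be a smooth connected surface and $C\subset Y$ an irreducible closed curve. Its normalization $C'$ is a smooth curve of genus $g$, say, with $s\geq 0$ punctures. For $x\in C'$ let $m_x$ be the multiplicity of the corresponding branch of $C$, and put
$$
\delta(C)=2g-2+s-\sum_{x\in C'}(m_x-1).
$$

\noindent{\bf Definition}. We say that $Y$ is {\it non-positively curved} if $\delta(C)\geq 0$ for every irreducible closed curve $C\subset Y$.
\medskip

Inequalities of this type appear in Demailly's study of negatively curved jet metrics \cite{dem}. The condition holds for every projective surface with nef cotangent bundle, or with a hermitian metric of non-positive holomorphic sectional curvature, hence for smooth compact quotients of the ball and of the bidisc. It is inherited by Zariski-open subsets, by finite unramified covers and by unramified quotients (Lemma \ref{examples}). Our principal result reads:

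\begin{theorem}\label{main}
Let $Y$ be a non-positively curved surface, projective or affine. There exists a dominant morphism from a rational homology cell to $Y$ if and only if $Y$ has the Betti numbers of $\Pp_2$ (in the projective case) or of $\A^2$ (in the affine case).
\end{theorem}

A non-positively curved projective surface contains no rational curve, so every rational map to it from a smooth variety is a morphism. Recall also that a smooth projective surface with the Betti numbers of $\Pp_2$, other than $\Pp_2$ itself, is called a {\it fake projective plane}. Such surfaces exist \cite{mum}, and by Yau's theorem they are quotients of the ball (see \cite{py}). Hence:

\begin{corollary}\label{fake}
A non-positively curved projective surface receives a dominant rational map from a rational homology cell if and only if it is a fake projective plane. It never receives one from a smooth contractible variety.
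\end{corollary}

Consider for instance Beauville's surface, the free quotient of the square of the Fermat quintic curve by $(\Z/5\Z)^2$. Its rational cohomology ring, Hodge structure included, is that of $\Pp_1\times\Pp_1$, which contains $\A^2$. By Corollary \ref{fake}, however, no rational homology cell dominates it.
\smallskip

The necessity in Theorem \ref{main} comes from a general inequality. It requires neither properness nor any control on the degenerate fibres.

\begin{theorem}\label{betti}
Let $Y$ be a non-positively curved surface, $X$ an irreducible variety and $f:X\to Y$ a dominant morphism, with general fibre $F$. For every $j\geq 0$ we have
\begin{align*}
b_{j+2}(X)&\geq (e(Y)-2)\,b_j(F)-b_{j+1}(F)-b_{j-1}(F)&&\text{if $Y$ is projective},\\
b_{j+2}(X)&\geq (e(Y)-1)\,b_j(F)-b_{j+1}(F)&&\text{otherwise}.
\end{align*}
\end{theorem}

For a fibre bundle over a simply connected base, estimates of this shape follow from the ordinary Leray spectral sequence. The content of the theorem is that, over our surfaces, degenerations cannot spoil them. Summing over $j$ we shall get:

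\begin{corollary}\label{total}
In the same notation, $b(X)\geq (e(Y)-4)\,b(F)+3$ if $Y$ is projective, and $b(X)\geq (e(Y)-2)\,b(F)+2$ otherwise.
\end{corollary}

The sufficiency in Theorem \ref{main} is trivial for affine surfaces. For projective ones it is contained in the first part of the next statement.

\begin{theorem}\label{cell}
Let $Y$ be a fake projective plane.
\begin{enumerate}
\item[(a)] There exists an affine rational homology cell of dimension five, birational to $Y\times\A^3$, with a dominant morphism to $Y$.
\item[(b)] Every dominant morphism from a rational homology cell to $Y$ is surjective.
\item[(c)] No affine rational homology cell of dimension $\leq 3$ dominates $Y$.
\end{enumerate}
\end{theorem}

Finally, we show that the affine case of Theorem \ref{main} is not empty. The example has some diophantine interest. Corvaja and Zannier \cite{cz} found a simply connected surface whose integral points are never Zariski-dense. Here it is the whole reduced rational homology which vanishes, and we obtain finiteness.

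\begin{theorem}\label{plane}
There exists a non-positively curved affine surface $W$, defined over $\Q(\sqrt{-3})$, which is a rational homology cell. For every number field $k\supset\Q(\sqrt{-3})$ and every finite set $S$ of places of $k$, every set of $S$-integral points on $W$ is finite.
\end{theorem}

On the analytic side we have:

\begin{bis}
The surface $W$ is complete hyperbolic in the sense of Kobayashi. In particular, every holomorphic map $\C\to W$ is constant.
\end{bis}

The powers of $W$ are hyperbolic rational homology cells, with finitely many integral points, in every even dimension. We stress that we do {\it not} decide whether a smooth {\it contractible} affine variety can be hyperbolic. Nor does Corollary \ref{fake} answer van de Ven's question for contractible varieties: it only excludes one class of targets.
\medskip

The logical dependence is as follows. Theorem \ref{betti} implies Corollary \ref{total}, which gives the necessity in Theorem \ref{main} and Theorem \ref{cell}(b). These facts are proved in \S\ref{proofs}, together with Theorem \ref{cell}(c). In \S\ref{constructions} we construct the cells of Theorems \ref{cell}(a) and \ref{plane}. In \S\ref{sharp} we check that the inequalities are sharp and that their hypothesis is needed.

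\section{Proofs of the inequalities}\label{proofs}

We first justify the examples mentioned after the Definition.

\begin{lemma}\label{examples}
Let $Y$ be a smooth connected surface.
\begin{enumerate}
\item[(i)] If $Y$ is projective, and either $\Omega^1_Y$ is nef or $Y$ carries a hermitian metric of non-positive holomorphic sectional curvature, then $Y$ is non-positively curved.
\item[(ii)] If $Y$ is non-positively curved, so is every non-empty Zariski-open subset.
\item[(iii)] If $Y_1\to Y$ is a connected finite unramified cover, then $Y_1$ is non-positively curved if and only if $Y$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The differential of $\nu:C'\to Y$ vanishes exactly on the divisor $R=\sum(m_x-1)x$. So $\Omega^1_{C'}(-R)$, which has degree $\delta(C)$, is a quotient of $\nu^*\Omega^1_Y$. This settles the nef case. Dually, $T_{C'}(R)$ is a sub-bundle of $\nu^*T_Y$. In the second case the induced metric on it has non-positive curvature outside $R$, hence everywhere, so its degree $-\delta(C)$ is $\leq 0$.

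(ii) Deleting a point $x$ from $C'$ increases $\delta$ by $m_x$.

(iii) If $C_1$ is a component of the preimage of $C$, then $C_1'\to C'$ is a finite unramified cover, of degree $d$ say, which preserves the multiplicities of the branches. Thus $\delta(C_1)=d\,\delta(C)$.
\end{proof}

We use perverse sheaves of $\Q$-vector spaces, constructible for algebraic stratifications, with the conventions of \cite{bbd}. A perverse sheaf $P$ on a smooth connected surface $Y$ restricts on some dense open set to $L[2]$, for a local system $L$. We call the rank of $L$ the {\it rank} of $P$. We put $h^a(P)=\dim H^a(Y,P)$ and $\chi(P)=\sum(-1)^ah^a(P)$. We shall need the following standard facts.

\begin{enumerate}
\item[(A)] Every perverse sheaf has finite length. The simple ones are the intersection complexes of irreducible local systems on smooth irreducible subvarieties \cite[4.3.1]{bbd}. If the support of $P$ has dimension $\leq d$, then $h^a(P)=0$ for $|a|>d$ \cite[4.2.4]{bbd}.

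\item[(B)] (Kashiwara's local index formula and the effectivity of characteristic cycles; see \cite[\S\S4.3, 5.2]{dimca}.) There are integers $n_Z\geq 0$, indexed by the irreducible closed subvarieties $Z\subset Y$ and almost all zero, such that the Euler characteristic of the stalk of $P$ at any point $y$ is
$$
\chi(P_y)=\sum_Z(-1)^{\dim Z}\,n_Z\,{\rm Eu}_Z(y).
$$
Here ${\rm Eu}_Z$ is the local Euler obstruction. It is the characteristic function of $Z$ when $Z$ is smooth. When $Z$ is a curve, ${\rm Eu}_Z(y)$ is the multiplicity of $Z$ at $y$ \cite{mac}.

\item[(C)] The number $\chi(P)$ is the integral of the constructible function $y\mapsto\chi(P_y)$ with respect to the Euler characteristic, whether or not $Y$ is compact \cite[\S4.1]{dimca}.

\item[(D)] Let $X$ be smooth of dimension $n$ and let $f:X\to Y$ have fibres of dimension $\leq d$. Then ${}^p{\cal H}^i(Rf_*\Q_X[n])$ vanishes for $i<-d$. If $f$ is affine, it also vanishes for $i>0$ \cite[4.2.4, 4.1.1]{bbd}.
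\end{enumerate}

The hypothesis on the curvature enters only through the next lemma.

\begin{lemma}\label{euler}
Let $P$ be a perverse sheaf of rank $r$ on a non-positively curved surface $Y$. Then $\chi(P)\geq r\,e(Y)$.
\end{lemma}

\begin{proof}
Evaluating the formula in (B) at a general point, we find $n_Y=r$. The multiplicity of a curve $C$ at a point $y$ is the sum of the $m_x$ over the points $x\in C'$ above $y$. Hence the integral of ${\rm Eu}_C$ equals the integral over $C'$ of the function $x\mapsto m_x$, that is
$$
e(C')+\sum_{x\in C'}(m_x-1)=-\delta(C).
$$
By (B) and (C) we get
$$
\chi(P)=r\,e(Y)+\sum_{C}n_C\,\delta(C)+\sum_{y}n_{\{y\}},
$$
and both sums have non-negative terms.
\end{proof}

\begin{lemma}\label{extreme}
Let $P$ be a perverse sheaf of rank $r$ on a smooth connected surface $Y$. Put $\varepsilon=1$ if $Y$ is projective and $\varepsilon=0$ otherwise. Then $h^{-2}(P)\leq r$ and $h^2(P)\leq\varepsilon r$.
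\end{lemma}

\begin{proof}
The rank is additive in short exact sequences and each $h^a$ is subadditive, so we may assume that $P$ is simple. If its support is a curve or a point, then $h^{\pm2}(P)=0$ by (A).

Otherwise $P$ is the intersection complex of a local system $L$ of rank $r$ on a dense open set $\iota:U\hookrightarrow Y$. Its lowest cohomology sheaf is $\iota_*L$, in degree $-2$. So $H^{-2}(Y,P)=H^0(U,L)$ has dimension $\leq r$. By Verdier duality, $H^2(Y,P)$ is dual to $H^0_c(Y,\iota_*L^\vee)$, which is a subspace of $H^0(U,L^\vee)$ and so has dimension $\leq r$. Since $U$ is connected and dense, a non-zero section of $\iota_*L^\vee$ has support equal to $Y$. Hence this space is zero when $Y$ is not compact.
\end{proof}

\noindent{\it Proof of Theorem \ref{betti}}. For $j\in\Z$ put
$$
P^j={}^p{\cal H}^j(Rf_*\Q_X[2]),\qquad r_j=b_j(F).
$$
By Verdier's theorem \cite[Corollaire 5.1]{ver}, $f$ is a locally trivial topological fibration over some dense Zariski-open set $U\subset Y$. On $U$ we have $P^j=R^jf_*\Q_X[2]$, so $P^j$ has rank $r_j$. Consider the perverse Leray spectral sequence
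$$
E_2^{a,j}=H^a(Y,P^j)\ \Longrightarrow\ H^{a+j+2}(X),
$$
whose differential $d_s$ has bidegree $(s,1-s)$. By (A) it is concentrated in the columns $-2\leq a\leq 2$. Therefore the only differentials which can reach or leave the position $(0,j)$ are the two maps $d_2$:
$$
H^{-2}(Y,P^{j+1})\longrightarrow H^0(Y,P^j)\longrightarrow H^2(Y,P^{j-1}).
$$
The cohomology of this complex in the middle is $E_\infty^{0,j}$, a subquotient of $H^{j+2}(X)$. By Lemma \ref{extreme},
$$
h^0(P^j)\leq b_{j+2}(X)+r_{j+1}+\varepsilon r_{j-1}.
$$
Now $\chi(P^j)\leq h^{-2}(P^j)+h^0(P^j)+h^2(P^j)$. Using Lemma \ref{extreme} once more, and Lemma \ref{euler} for the lower bound, we obtain
\begin{equation}\label{key}
r_j\,e(Y)\ \leq\ \chi(P^j)\ \leq\ b_{j+2}(X)+(1+\varepsilon)r_j+r_{j+1}+\varepsilon r_{j-1}.
\end{equation}
Comparing the two outer terms proves the theorem.\qed
\medskip

\noindent{\it Proof of Corollary \ref{total}}. Let $J$ be the largest index with $r_J\neq0$, and add the inequalities of Theorem \ref{betti} for $0\leq j\leq J$. The left-hand sides add up to at most $b(X)-b_0(X)=b(X)-1$. The right-hand sides add up to $(e(Y)-4)b(F)+r_0+r_J$ in the projective case, and to $(e(Y)-2)b(F)+r_0$ in the other one. It remains to note that $r_0,r_J\geq 1$.\qed
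\medskip

\noindent{\it Proof of the necessity in Theorem \ref{main}}. Let $f:X\to Y$ be dominant, with $X$ a rational homology cell, and let $U$ be as above. The general fibre has finitely many components, so the image of $\pi_1(f^{-1}(U))$ has finite index in $\pi_1(U)$. Moreover $\pi_1(U)\to\pi_1(Y)$ is surjective, as $Y$ is smooth. Hence
\begin{equation}\label{index}
f_*\pi_1(X)\ \text{ has finite index in }\ \pi_1(Y),
\end{equation}
and in particular $b_1(Y)=0$.

Suppose that $Y$ is projective. Then $b_3(Y)=0$ by duality, so $e(Y)=2+b_2(Y)\geq 3$. Since $b(X)=1$, Corollary \ref{total} excludes $e(Y)\geq4$. Thus $b_2(Y)=1$.

Suppose that $Y$ is affine. Then $b_3(Y)=b_4(Y)=0$, so $e(Y)=1+b_2(Y)$. Corollary \ref{total} excludes $e(Y)\geq2$. Thus $b_2(Y)=0$.\qed
\medskip

The first assertion of Corollary \ref{fake} follows from this and from Theorem \ref{cell}(a). The second one then follows from (\ref{index}), because a compact quotient of the ball has infinite fundamental group.
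\medskip

\noindent{\it Proof of Theorem \ref{cell}(b)}. Suppose that a dominant morphism $X\to Y$ omits a point $y$. The surface $Y\setminus\{y\}$ is non-positively curved by Lemma \ref{examples}, is not projective, and has Euler characteristic $2$. By Corollary \ref{total} we have $b(X)\geq2$, so $X$ is not a rational homology cell.\qed
\medskip

\noindent{\it Proof of Theorem \ref{cell}(c)}. Let $f:X\to Y$ be a dominant morphism from an affine rational homology cell of dimension $\leq 3$. Multiplying by $\A^1$ if necessary, we may assume $\dim X=3$. The general fibre is an affine curve, so $r_j=0$ for $j\neq0,1$. For $j=0$ and $j=1$, inequality (\ref{key}) reads
$$
3r_0\leq\chi(P^0)\leq 2r_0+r_1,\qquad 3r_1\leq\chi(P^1)\leq 2r_1+r_0.
$$
Hence $r_0=r_1$ and $\chi(P^0)=\chi(P^1)$. The morphism $f$ is affine, with fibres of dimension $\leq2$. By (D), $P^j={}^p{\cal H}^{j-1}(Rf_*\Q_X[3])$ vanishes unless $-1\leq j\leq1$. Therefore
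$$
1=e(X)=-\chi(P^{-1})+\chi(P^0)-\chi(P^1)=-\chi(P^{-1}).
$$
This contradicts Lemma \ref{euler}, which gives $\chi(P^{-1})\geq0$.\qed

\section{Construction of certain homology cells}\label{constructions}

This section has two parts:
\smallskip

(1) We build a cell over a fake projective plane. The punctured cone over such a surface has a single homology class in positive degree, and we kill it by requiring that the common divisors of three forms divide a linear polynomial. This is in the spirit of the affine modifications of Kaliman and Zaidenberg \cite{kz}; for the dictionary between divisibility conditions and blow-ups see also \cite[Lemma 1]{cz}.
\smallskip

(2) We obtain the surface $W$ from a configuration of four elliptic curves due to Hirzebruch \cite{hirz}.
\medskip

Let $Y\subset\Pp_N$ be a smooth surface with the Betti numbers of $\Pp_2$. Choose coordinates so that $y=(1:0:\ldots:0)$ lies on $Y$. Let $\hat Y\subset\A^{N+1}$ be the affine cone, let $T=\hat Y\setminus\{0\}$, and let $Z\subset T$ be the punctured line above $y$.

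\begin{lemma}\label{sphere}
The manifolds $T$ and $T\setminus Z$ have the rational homology of the spheres of dimension $5$ and $3$ respectively. The boundary map $H_4(T,T\setminus Z)\to H_3(T\setminus Z)$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $H^*(Y)=\Q[h]/(h^3)$ and $H^*(Y\setminus\{y\})=\Q[h]/(h^2)$, where $h$ is the hyperplane class. Since $T\to Y$ is a $\C^*$-bundle with Euler class $-h$, the first assertion follows from the Gysin sequence. By the Thom isomorphism, $H_4(T,T\setminus Z)\simeq H_0(Z)$ is one-dimensional. The boundary map is injective because $H_4(T)=0$, so it is bijective.
\end{proof}

\noindent{\it Proof of Theorem \ref{cell}(a)}. Let $G_1,G_2$ be general linear forms vanishing at $y$. They have finitely many common zeros on $Y$, and $\xi_i=G_i/x_0$ ($i=1,2$) are local coordinates on $Y$ at $y$. Choose a linear form $G_3$ vanishing at $y$ and at none of the other common zeros. Define the affine variety
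$$
X=\{(x,u)\in\hat Y\times\A^3\ :\ u_1G_1(x)+u_2G_2(x)+u_3G_3(x)=x_0-1\}.
$$
The equation has no solution with $x=0$, so we have a projection $\pi:X\to T$. Put $D=\pi^{-1}(Z)$.

Over $T\setminus Z$ the forms $G_i$ have no common zero. Thus $X\setminus D\to T\setminus Z$ is a locally trivial bundle of affine planes, in particular a homotopy equivalence. On $Z$ the three forms vanish, so the equation reduces to $x_0=1$ and
$$
D=\{(1,0,\ldots,0)\}\times\A^3.
$$
Near $Z$ the functions $x_0,\xi_1,\xi_2$ are coordinates on $T$, and $Z$ is given by $\xi_1=\xi_2=0$. In these coordinates, the derivative of $\sum u_iG_i-x_0+1$ with respect to $x_0$ equals $-1$ at every point of $D$. So $X$ is smooth along $D$, with local coordinates $\xi_1,\xi_2,u_1,u_2,u_3$, and $D$ is given by $\xi_1=\xi_2=0$. It follows that $X$ is smooth and irreducible of dimension five, and that $\pi$ is transverse to $Z$. Clearly $X$ dominates $Y$ and is birational to $Y\times\A^3$.

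By the Thom isomorphism, $H_i(X,X\setminus D)\simeq H_{i-4}(D)$ vanishes for $i\neq4$. By transversality, $\pi$ maps $H_4(X,X\setminus D)$ isomorphically onto $H_4(T,T\setminus Z)$. Lemma \ref{sphere} now shows that the only reduced homology of $X\setminus D$ is in degree $3$, and that the boundary map
$$
H_4(X,X\setminus D)\longrightarrow H_3(X\setminus D)
$$
is an isomorphism. The exact sequence of the pair gives $H_i(X)=0$ for all $i>0$.\qed
\medskip

This also completes the proof of Theorem \ref{main} and of Corollary \ref{fake}.
\medskip

We turn to the surface $W$. Let $\omega$ be a primitive cube root of unity. Let $E$ be an elliptic curve over $\Q(\omega)$ with complex multiplication by $\Z[\omega]$, and put $A=E\times E$. Consider the four homomorphisms $A\to E$ given by
$$
\ell_1=x,\qquad \ell_2=y,\qquad \ell_3=x-y,\qquad \ell_4=x+\omega y,
$$
and let $E_i$ be the kernel of $\ell_i$. The determinant of any two of these forms is a unit of $\Z[\omega]$ (note that $1+\omega=-\omega^2$). So the $E_i$ are elliptic curves, and any two of them meet only at the origin, transversely. Put
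$$
V=A\setminus(E_1\cup\ldots\cup E_4).
$$
The map $(\ell_1,\ldots,\ell_4)$ identifies $V$ with a closed subvariety of $(E\setminus\{0\})^4$; in particular $V$ is affine. The group $\mu_3$ acts on $V$ by $(x,y)\mapsto(\omega x,\omega y)$, and we define $W=V/\mu_3$.

\begin{lemma}\label{free}
The action of $\mu_3$ on $V$ is free.
\end{lemma}

\begin{proof}
The fixed points of $\omega$ (or of $\omega^2$) on $A$ form the group $E[1-\omega]^2\simeq\F_3^2$. On this group the four forms become $x$, $y$, $x-y$, $x+y$. Their kernels are the four lines through the origin of $\F_3^2$, which cover it. So every fixed point lies on some $E_i$.
\end{proof}

\noindent{\it Proof of Theorem \ref{plane}}. By Lemma \ref{free}, $W$ is a smooth affine surface and $V\to W$ is unramified of degree $3$. The cotangent bundle of $A$ is trivial, so the three parts of Lemma \ref{examples} show in turn that $A$, $V$ and $W$ are non-positively curved.

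The curve $\bigcup E_i$ is obtained from four tori by identifying four points, so its Euler characteristic is $-3$. Hence $e(V)=3$ and $e(W)=1$. In the exact sequence
$$
0\to H^1(A)\to H^1(V)\to\bigoplus_{i=1}^4\Q\,[E_i]\to H^2(A)
$$
the last map is injective: the intersection matrix has entries $E_i^2=0$ and $E_i.E_j=1$ for $i\neq j$, so its determinant is $-3$. Therefore $H^1(W)=H^1(A)^{\mu_3}$, and this is zero because the eigenvalues of $\omega$ on $H^1(A)$ are $\omega$ and $\bar\omega$. Since $W$ is affine, $1=e(W)=1+b_2(W)$. So $W$ is a rational homology cell.

By the Chevalley--Weil theorem, a set of $S$-integral points on $W$ lifts to a set of $S'$-integral points on $V$, over a fixed finite extension of $k$ and for a suitable finite set $S'$. Its images under $\ell_1$ and $\ell_2$ are sets of integral points on $E\setminus\{0\}$, which are finite by Siegel's theorem (see \cite{serre} for both results). The map $(\ell_1,\ell_2)$ is injective, so the original set is finite.\qed
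\medskip

\noindent{\it Proof of Theorem \ref{plane} bis}. The curve $E\setminus\{0\}$ is covered by the disc, hence is complete hyperbolic. Complete hyperbolicity passes to products, to closed submanifolds and to unramified quotients \cite[\S3.2]{kob}. So it holds for $(E\setminus\{0\})^4$, then for $V$, then for $W$.\qed

\section{Sharpness of the results}\label{sharp}

Both bounds of Corollary \ref{total} are attained. Let $Y$ be a non-positively curved projective surface with $b_1(Y)=0$, and let $X=Y\setminus\{y\}$, so that $b(X)=e(X)=e(Y)-1$. The inclusion $X\to Y$ gives equality in the first bound, and the identity map of $X$ gives equality in the second.

Equality also occurs with fibres of positive dimension. For the fivefold of \S\ref{constructions} the general fibre is $\C^*\times\C^2$, so $b(F)=2$ and $b(X)=1=(3-4)\cdot2+3$. In this example the inequalities of Theorem \ref{betti} for $j=0$ and $j=1$ are equalities as well.

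The hypothesis on the curvature cannot be dropped. The inclusion $\A^2\subset\Pp_1\times\Pp_1$ violates the conclusions of Theorems \ref{main} and \ref{betti}, and the inclusion $\A^2\subset\Pp_2$ shows that parts (b) and (c) of Theorem \ref{cell} fail for the true projective plane.
\medskip

\noindent{\bf Concluding remarks}. Three points are left open. We do not know whether Theorem \ref{main} holds for every projective surface without rational curves: Lemma \ref{euler} also has to control curves of higher genus with many cusps. Theorem \ref{cell} does not decide whether an affine rational homology cell of dimension four can dominate a fake projective plane. Lastly, our proofs of Theorems \ref{plane} and \ref{plane} bis rest on an unramified cover, so they give no information on contractible varieties.

\end{document}
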